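\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cS}{\mathscr{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\af}{\mathbf{a}}

\begin{document}
\title[Rigidity of finitary $2$-representations]
{Rigidity of finitary $2$-representations\\ of Soergel bimodules in indefinite types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for most infinite Coxeter systems, a finitary $2$-representation of Soergel bimodules annihilates every indecomposable bimodule outside the identity cell and the small cell. In all simply laced indefinite types, except possibly for $18$ hyperbolic ones, it annihilates every indecomposable bimodule of $\af$-value greater than $11$. If a simply laced Coxeter graph has a cycle and two further vertices, we classify the finitary simple transitive $2$-representations of the whole $2$-category of Soergel bimodules by finite coverings of the graph. Gradability is not assumed.
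\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

We work over $\mathbb{C}$. Let $(W,S)$ be a Coxeter system of finite rank with connected Coxeter graph $\Gamma$. Let $\cS$ be its $2$-category of Soergel bimodules \cite{So,EW1}, with indecomposable $1$-morphisms $B_w$, where $w\in W$. A $2$-representation of $\cS$ is {\em finitary} if it is an action on the category of projective modules over a finite dimensional algebra. The basic problem is to classify those which are simple transitive in the sense of \cite{MM}.

For finite $W$, every two-sided Kazhdan-Lusztig cell contributes such $2$-representations. The small cell, which contains the simple reflections, was treated in \cite{KMMZ,MT}, and the general graded problem was reduced to fusion categories in \cite{MMMTZ}. For infinite $W$, Ko and Mazorchuk \cite{KM} determined when the small quotient of $\cS$ is finitary and studied its simple transitive $2$-representations in that case. Recently, Mackaay, Miemietz and Vaz \cite{MMV} allowed countably many indecomposable objects and related the $2$-representations attached to many cells to Lusztig's asymptotic categories. These works treat one cell at a time. They leave open which cells of an infinite Coxeter group can act on a finitary $2$-representation at all.

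We show that usually only the identity cell and the small cell can. Let $\af$ be Lusztig's function, and consider the following property of $w\in W$:
\begin{equation}\tag{$*$}\label{star}
\parbox{0.82\textwidth}{$B_w$ acts as zero on every finitary $2$-representation of $\cS$, and the two-sided cell of $w$ contains infinitely many left cells.}
\end{equation}
Our main results are as follows.
\begin{itemize}
\item Property \eqref{star} holds whenever $\af(w)\geq 2$, provided that $\Gamma$ contains a certain small configuration (Theorem~\ref{thmA}). Fix a finite set of labels which contains $2$ and an integer $m\geq 3$. Among the Coxeter matrices with these labels, the proportion to which this applies tends to $1$ as the rank grows.
\item If $\Gamma$ is simply laced and is not finite, affine or one of the $18$ hyperbolic graphs, then \eqref{star} holds whenever $\af(w)>11$ (Corollary~\ref{corB}). This covers $E_n$ for all $n\geq 11$, although the maximum of $\af$ grows quadratically with $n$.
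\item If $\Gamma$ is simply laced and has a cycle which misses at least two vertices, then the non-trivial finitary simple transitive $2$-representations of $\cS$ correspond, up to an obvious twist, to the finite connected coverings of $\Gamma$ (Theorem~\ref{thmC}).
\end{itemize}
To our knowledge, the last result is the first classification for the whole of $\cS$ in indefinite types. Cells with infinitely many left cells were previously found in particular families, see \cite{Be,BG,Xi}. Our method does not cover right-angled groups or the $18$ hyperbolic graphs, and we do not claim that our bounds greater than $1$ are optimal.

The proofs use the annihilators of objects in the polynomial ring $\End(B_e)$. These play the role of Joseph's Goldie rank polynomials \cite{Jo}, and a finitary $2$-representation has only finitely many of them. Using Zariski density of $W$ in an orthogonal group \cite{BH}, we pass to a quotient in which one annihilator can be computed. A theorem of Mathas \cite{Ma} then lets us transport it along the groupoid of Deodhar, Brink and Howlett \cite{De,Br,BrH}, and this produces infinitely many annihilators.

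Section~\ref{s2} contains the Coxeter combinatorics. Section~\ref{s3} studies annihilators and establishes \eqref{star}. Section~\ref{s4} gives the classification, together with the quiver and relations of the underlying categories.

\section{Combinatorics of moves between parabolic subgroups}\label{s2}

\subsection{Roots and cells}\label{s2.1}

Let $\mathfrak{h}$ be the complexification of the real reflection faithful realization used in \cite{EW1,EW3}. The simple roots $\alpha_s\in\mathfrak{h}^*$ are linearly independent, and so are the simple coroots. Let $E$ be the span of the roots, with the invariant form
\begin{displaymath}
(\alpha_s,\alpha_t)=\langle\alpha_s,\alpha_t^\vee\rangle=-2\cos(\pi/m_{st}).
\end{displaymath}
Let $E_0$ be the radical of this form and put $\overline{E}=E/E_0$. We identify $X\subset S$ with the corresponding full subgraph of $\Gamma$, and write $W_X$ for its parabolic subgroup and $E_X$ for the span of its roots. If $W_I$ is finite, then $w_I$ is its longest element and $\pi_I$ is the product of its positive roots.

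A connected graph is {\em indefinite} if its Coxeter group is neither finite nor affine. For indefinite $\Gamma$ we use two facts.
\begin{enumerate}[(a)]
\item\label{fa} There is a real $\lambda\in E$ with $(\lambda,\alpha_s)>0$ for all $s\in S$. One takes the negative of the Perron-Frobenius eigenvector of $2\,\mathrm{Id}-((\alpha_s,\alpha_t))_{s,t}$.
\item\label{fb} We have $\dim\overline{E}\geq 3$, and the image of $W$ is Zariski dense in $\mathrm{O}(\overline{E})$. See \cite{BH} and \cite[Theorem~5]{Co}.
\end{enumerate}

We order cells as in \cite{KM}, so that $\{e\}$ is the minimum. The function $\af$ is bounded \cite{CH}, so Lusztig's properties P1--P15 hold \cite[Chapter~15]{Lu1}. In particular, $x\leq_J y$ implies $\af(x)\leq\af(y)$, with equality only if $x\sim_J y$. Two-sided cells are stable under inversion, $\af(w)$ can be computed in any standard parabolic subgroup containing $w$, and $\af(w_I)=\ell(w_I)$. The elements of $\af$-value $1$ form the small cell. They are the elements $w\neq e$ with a unique reduced expression.

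Let $c_w\in\mathbb{Z}W$ be the image of the Kazhdan-Lusztig basis element $\underline{H}_w$ under $v\mapsto 1$, $H_s\mapsto -s$. Thus $c_s=1-s$ and $c_{w_I}=\sum_{y\in W_I}(-1)^{\ell(y)}y$.

\subsection{Good moves}\label{s2.2}

Let $K=I\sqcup\{s\}\subset S$ with $W_K$ finite. The element $\nu=w_Kw_I$ maps the simple roots of $I$ onto those of a subset $I'\subset K$. We call $\nu$ a {\em move} from $I$ to $I'$, and say that it is {\em inside} $X$ if $K\subset X$. The move is {\em good} if no $z\in W_K$ has both $\af(z)=\ell(w_I)+1$ and $zt<z$ for all $t\in I$.

\begin{lemma}\label{lemmathas}
Let $\nu$ be a good move and $b=\ell(w_I)$. There is $x\in W_K$ such that the following hold modulo the span of the $c_z$ with $z\in W_K$ and $\af(z)\geq b+2$:
\begin{gather*}
c_x\equiv\pm\nu c_{w_I},\qquad c_{x^{-1}}\equiv\pm\nu^{-1}c_{w_{I'}},\\
c_{x^{-1}}c_x\equiv|W_I|\,c_{w_I},\qquad
c_{w_{I'}}c_x\equiv|W_I|\,c_x\equiv c_xc_{w_I}.
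\end{gather*}
\end{lemma}

\begin{proof}
By Mathas' theorem \cite{Ma}, see also \cite[Theorem~2.3]{Lu2}, $w_Kc_{w_I}$ equals $\pm c_x$, for some $x\sim_J w_I$, plus a combination of $c_z$ with $z>_Jw_I$. The left ideal $\mathbb{Z}W_K\,c_{w_I}$ is spanned by the $c_z$ with $zt<z$ for all $t\in I$. As $\nu$ is good, the extra terms therefore have $\af(z)\geq b+2$. Since $w_Ic_{w_I}=\pm c_{w_I}$, this gives the first congruence. The span in question is a two-sided ideal stable under $y\mapsto y^{-1}$. The other congruences now follow from $\nu c_{w_I}=c_{w_{I'}}\nu$ and $c_{w_I}^2=|W_I|c_{w_I}$.
\end{proof}

\begin{lemma}\label{lemgood}
Let $K_0$ be the connected component of $s$ in $K$. The move is good if the pair $(I\cap K_0,K_0)$ has one of the following types:
\begin{gather*}
(A_1,I_2(m))\text{ with }m\geq 3,\qquad (A_{p-1}+A_{q-1},A_{p+q-1})\text{ with }p>q\geq 1,\\
(A_4,D_5),\qquad (A_4+A_1,E_6).
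\end{gather*}
\end{lemma}

\begin{proof}
The function $\af$ is additive over components, so we may assume $K=K_0$. In type $I_2(m)$ its values are $0$, $1$ and $m$. In type $A$, the Robinson-Schensted correspondence shows that the elements with descent set containing $I$ have $\af$-values $\binom{p+i}{2}+\binom{q-i}{2}$, where $0\leq i\leq q$. The two smallest of these differ by $p-q+1\geq 2$.

For the last two cases we use the $\af$-values of irreducible characters, see \cite[Section~6.5 and Appendix~C]{GP}. In type $D_5$ we have $\ell(w_I)=10$, and $\af$ does not take the value $11$. In type $E_6$ we have $\ell(w_I)=11$. There is one cell of $\af$-value $11$ and one of $\af$-value $12$, with characters $\phi_{60,11}$ and $\phi_{24,12}$. Multiplication by $w_K$ sends them to the cells of $\phi_{60,5}$ and $\phi_{24,6}$, of $\af$-values $5$ and $6$. It also reverses the order. Hence $z\geq_Jw_I$ and $\af(z)=12$ would give $6\leq 5$.
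\end{proof}

\subsection{Circuits}\label{s2.3}

Let $\{s,t\}$ be an edge of $\Gamma$ with finite label $m\geq 3$. The {\em step} from $s$ along this edge is the good move with $I=\{s\}$ and $K=\{s,t\}$. It ends at $t$ if $m$ is odd and at $s$ if $m$ is even. A {\em circuit} at $s$ is a non-empty sequence of steps from $s$ back to $s$ in which no two cyclically consecutive steps use the same edge. Its {\em support} is the set of endpoints of the edges used.

For example, a cycle with odd labels supports a circuit. So does a path of length at least two whose two outer labels are even and whose other labels are odd: one walks back and forth.

\begin{lemma}\label{lemcircuit}
Let $\nu_1,\dots,\nu_q$ be a circuit at $s$ with support $X$, and put $n=\nu_q\cdots\nu_1$. If $s\in X_0\subsetneq X$, then no positive power of $n$ lies in $W_{X_0}$. In particular, $W_X$ is infinite.
\end{lemma}

\begin{proof}
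Repeating a circuit gives a circuit, so it is enough to show that $n\notin W_{X_0}$. Suppose that $\nu_j$ goes from $s_{j-1}$ to $s_j$ along an edge $K_j$ with label $m_j$. Let $x_j\in W_{K_j}$ be the alternating word of length $m_j-1$ which ends in $s_{j-1}$. It begins with $s_j$, and
\begin{displaymath}
c_{x_j}=c_{w_{K_j}}\pm\nu_jc_{s_{j-1}}.
\end{displaymath}
Hence $c_{x_q}\cdots c_{x_1}\equiv\pm 2^{q-1}nc_s$ modulo the span of the $c_z$ with $\af(z)\geq 2$.

Concatenate the words $x_q,\dots,x_1$, merging the repeated letter at each junction. Consecutive edges are different, so no braid relation applies to the resulting word. It is thus the unique reduced expression of an element $x$, and $\af(x)=1$. This $x$ is the Demazure product of the $x_j$, so $c_x$ occurs in $c_{x_q}\cdots c_{x_1}$, and hence in $nc_s$. As $x$ involves every letter of $X$, we get $n\notin W_{X_0}$.
\end{proof}

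\subsection{Translations}\label{s2.4}

Let $X\subset S$ be affine and $I\subset X$, with types as in one column of the following table. We denote by $\delta\in E_X$ the null root of $X$.
\begin{equation}\label{table}
\begin{array}{c||c|c|c|c|c}
X&\widetilde{A}_n,\ n\geq 2&\widetilde{D}_n&\widetilde{E}_6&\widetilde{E}_7&\widetilde{E}_8\\
\hline
I&A_1&A_2&2A_1&A_2+A_1&A_4+A_1\\
\hline
\ell(w_I)&1&3&2&4&11
\end{array}
\end{equation}

\begin{lemma}\label{lemtrans}
There is a vector $\tau\in E_X$, fixed by $W_I$ and with $(\tau,\tau)>0$, and there is a product $n$ of good moves inside $X$, leading from $I$ back to $I$, such that $n\delta=\delta$ and $n\tau=\tau-(\tau,\tau)\delta$.
\end{lemma}

\begin{proof}
Consider the finite root system in $E_X/\mathbb{C}\delta$. Its roots orthogonal to $I$ form a subsystem $I^\perp$ of type $A_{n-2}$, $D_{n-3}$, $A_3$, $A_3$ or $A_2$, respectively. For the last three, use that the orthogonal complements of $A_1$ in $E_6$, of $A_2$ in $E_7$ and of $A_4$ in $E_8$ have types $A_5$, $A_5$ and $A_4$. In each case $I$ and $I^\perp$ together do not span. So we can choose $\tau\notin\mathbb{C}\delta$ in the root lattice of $X$, orthogonal to both. Let $n\in W_X$ be the translation which acts on $E_X$ by $\beta\mapsto\beta-(\beta,\tau)\delta$. It fixes the simple roots of $I$.

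An element which maps the simple roots of $I$ to simple roots is a product of moves in which the lengths add up, see \cite[Proposition~5.5]{De} or \cite{BrH}. Write $n=\nu_q\cdots\nu_1$ in this way, and let $s_j$ be the vertex added in the $j$-th move. Then $\beta_j=(\nu_{j-1}\cdots\nu_1)^{-1}\alpha_{s_j}$ is a positive root which $n$ makes negative. Hence $(\beta_j,\tau)\neq 0$, so $\beta_j$ is not orthogonal to $I$. The graph of the $j$-th move is the graph formed by $\beta_j$ and the simple roots of $I$.

This graph is a union of simply laced Dynkin diagrams in which $\beta_j$ is not isolated. For the five types of $I$ in \eqref{table}, every such graph is covered by Lemma~\ref{lemgood}, with one exception: $I=2A_1$ inside $A_3$. This case does not arise. Indeed, in $E_6$ we may identify $I\cup I^\perp$ with $D_2+D_3\subset D_5$, where $D_2$ has simple roots $e_1\pm e_2$ and $D_5$ spans $\tau^\perp$. A root which is not orthogonal to $\tau$ projects to a vector $\frac12(\pm1,\dots,\pm1)$. Such a vector is orthogonal to one of $e_1\pm e_2$.
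\end{proof}

\section{Annihilators in $2$-representations of Soergel bimodules}\label{s3}

\subsection{Polynomials acting on $2$-representations}\label{s3.1}

In this section $\Gamma$ is indefinite. Put $R=\Sym(\mathfrak{h}^*)$, with the usual degree of polynomials and augmentation ideal $R_+$. We regard $\cS$ as a monoidal category and forget the grading, so that $\End(B_e)=R$. Its split Grothendieck ring is identified with $\mathbb{Z}W$ via $[B_w]\mapsto c_w$. For $X\subset S$, let $\cS_X$ be the full monoidal subcategory of direct sums of the $B_w$ with $w\in W_X$.

If $W_I$ is finite, we write $B_I=B_{w_I}=R\otimes_{R^{W_I}}R$ and $\partial_I(f)=c_{w_I}(f)/\pi_I$. Note that $\partial_I(\pi_I)=|W_I|$.

A $2$-representation of $\cS_X$ is a linear action on an additive $\mathbb{C}$-linear category $\C$. The ring $R$ acts on $\C$ by endomorphisms of the identity functor. We say that $f\in R$ {\em annihilates} an object if it acts on that object as zero.

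\begin{lemma}\label{lemcircle}
Let $\C$ be a $2$-representation of $\cS_X$, and let $w\in W_X$, $M\in\C$ and $f\in R$.
\begin{enumerate}[$($i$)$]
\item\label{c1} If $f$ annihilates $B_{w^{-1}}M$, then $c_w(f)$ annihilates $M$. In particular, the annihilator of $\C$ in $R$ is $W_X$-stable.
\item\label{c2} If $\Sym^k(E)$ annihilates $\C$ and $\af(w)\geq k$, then $B_w$ acts as zero.
\end{enumerate}
\end{lemma}

\begin{proof}
The category $\cS$ is pivotal \cite{EW2}. For $B\in\cS$, let $\bigcirc_B(f)\in R$ be the composite $B_e\to BB^\vee\to BB^\vee\to B_e$ of coevaluation, multiplication by $f$ in the middle, and evaluation. The operator $\bigcirc_B$ depends only on the isomorphism class of $B$, and it is additive and multiplicative in $B$. We have $\bigcirc_{B_s}(f)=\alpha_s\partial_s(f)=f-s(f)$, so $\bigcirc_{B_w}=c_w$. As $B_w^\vee\cong B_{w^{-1}}$, claim \eqref{c1} follows.

Put $a=\af(w)$. By the definition of $\af$, there are $y,y'\in W_X$ such that $B_w$ occurs in $B_yB_{y'}$ in perverse degree $-a$. By the relative hard Lefschetz theorem \cite{EW3}, multiplication by $\lambda^a$ in the middle of $B_yB_{y'}$ induces an isomorphism from perverse cohomology in degree $-a$ to that in degree $a$. So the identity of $B_w$ factors through this multiplication. Since $\lambda\in E$, claim \eqref{c2} follows.
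\end{proof}

Let $X\subset S$ and $z\in R^{W_X}$. Then $z$ commutes with $B_t$ for all $t\in X$, so the morphisms $\varphi$ with $z\varphi=0$ form an $\cS_X$-stable ideal of $\C$. We denote the quotient $2$-representation of $\cS_X$ by $\C_z$. A polynomial $f$ annihilates $M$ in $\C_z$ if and only if $zf$ annihilates $M$ in $\C$.

\subsection{Admissible $2$-representations}\label{s3.2}

Let $Q\in\Sym^2(E)$ be a lift of the non-degenerate invariant element of $\Sym^2(\overline{E})$. We call a $2$-representation $\C$ of $\cS$ {\em admissible} if
\begin{itemize}
\item $E_0$, $Q$ and some power of $R_+$ annihilate $\C$;
\item only finitely many ideals of $R$ occur as annihilators of objects of $\C$.
\end{itemize}

\begin{lemma}\label{lemadm}
If $w$ does not have property \eqref{star}, then $B_w$ acts non-trivially on some admissible $2$-representation.
\end{lemma}

\begin{proof}
Suppose first that $B_w$ acts non-trivially on a finitary $2$-representation $\C$. The annihilator of $\C$ has finite codimension in $R$ and is $W$-stable. So every point $p\in\mathfrak{h}$ in its zero set has a finite $W$-orbit. All roots vanish at the barycenter of this orbit. As $W$ fixes $E_0$ pointwise, $E_0$ vanishes at $p$. Then $p$ defines a vector in $\overline{E}^*$ with finite orbit, which is zero by \eqref{fb}. Thus $p\in\mathfrak{h}^W$.

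Decompose $\C$ according to these points. Each summand is stable under $B_s$, because $R^s$ commutes with $B_s$ and $p$ is the only point over its image in $\mathfrak{h}/\langle s\rangle$. Translation by $p$ induces a monoidal autoequivalence of $\cS$ which fixes each $B_x$. Passing to a summand and twisting, we may assume that $R_+$ acts nilpotently.

Now factor out the ideal of $\C$ generated by $E_0$, and then the ideal generated by $Q$. Both are $\cS$-stable, since $E_0$ is invariant and $Q$ is invariant modulo $E_0$. Both are nilpotent, so no non-zero object becomes zero. The quotient is finitary. It is admissible, since it has finitely many indecomposable objects.

Suppose next that the two-sided cell $\mathbf{c}$ of $w$ has finitely many left cells, and hence finitely many right cells. Put $a=\af(w)$. Let $\mathscr{T}$ be the quotient of $\cS$ by the tensor ideal generated by $E_0$, $Q$ and $R_+^{a+1}$.

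We claim that $B_x\neq 0$ in $\mathscr{T}$ for $x\in\mathbf{c}$. The tensor ideal generated by $E_0$ and $Q$ consists of sums of morphisms multiplied on the left by elements of $R_+$, so it lies in the graded radical. A homogeneous $f\in R_+^{a+1}$ in the middle of $B_yB_{y'}$ shifts the grading by more than $2a$, while $B_x$ occurs in $B_yB_{y'}$ only in perverse degrees between $-a$ and $a$. So $f$ has no invertible component between summands $B_x$. The claim follows.

By Lemma~\ref{lemcircle}\eqref{c2}, we have $B_z=0$ in $\mathscr{T}$ if $\af(z)>a$. Hence the $B_x$ with $x\in\mathbf{c}$ additively generate a $2$-representation under left multiplication. The left annihilator of $B_x$ annihilates every summand of $B_xB_y$, so it depends only on the right cell of $x$. This $2$-representation is therefore admissible. Finally, $B_w$ acts non-trivially, since $B_wB_{w^{-1}}$ has a summand indexed by $\mathbf{c}$.
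\end{proof}

\subsection{An object with known annihilator}\label{s3.3}

\begin{proposition}\label{propcut}
Let $Y\subsetneq S$ be indefinite, let $H\subset Y$ with $W_H$ finite, and put $k=\ell(w_H)$. Let $\C$ be an admissible $2$-representation on which some $B_w$ with $\af(w)\geq k$ acts non-trivially. Then there are $z\in R^{W_Y}$ and an object $M=B_HN$ of $\C$ such that
\begin{enumerate}[$($i$)$]
\item\label{p1} $z\Sym^{k+1}(E)$ annihilates $\C$;
\item\label{p2} for $f\in\Sym^k(E)$, the polynomial $zf$ annihilates $M$ if and only if $\partial_H(f)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first find $z$ which satisfies \eqref{p1} and for which $z\pi_H$ does not annihilate $\C$.

The ring $\Sym(E)$ acts on $\C$ through $\Sym(\overline{E})/(Q)=\bigoplus_j V_j$. This is a domain, and each $V_j$ is a simple $\mathrm{O}(\overline{E})$-module. Let $d$ be maximal such that $V_d$ does not annihilate $\C$. By Lemma~\ref{lemcircle}\eqref{c2}, we have $d\geq k$. By Lemma~\ref{lemcircle}\eqref{c1} and \eqref{fb}, each $V_j$ with $j\leq d$ acts faithfully. Hence no product of at most $d$ elements of $E\setminus E_0$ annihilates $\C$.

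If some $y\in E\setminus E_0$ is orthogonal to $E_Y$, we take $z=y^{d-k}$.

Otherwise $E=E_Y+E_0$, and \eqref{fb}, applied to $Y$, shows that $W_Y$ is already Zariski dense in $\mathrm{O}(\overline{E})$. Choose $t\in S\setminus Y$ and $y\in\mathfrak{h}^*$ with $\langle y,\alpha_s^\vee\rangle=\delta_{s,t}$ for all $s$. Then $y\notin E$. Let $G$ be the Zariski closure of the image of $W$ in $\mathrm{GL}(U)$, where $U=\overline{E}\oplus\mathbb{C}y$. As $W_Y$ fixes $y$, the group $G$ contains $\mathrm{O}(\overline{E})$, acting trivially on $y$. As $t(y)=y-\alpha_t$, it also contains the map $y\mapsto y+\alpha_t$ which is the identity on $\overline{E}$. Conjugating and taking the closure, we see that it contains all such maps $y\mapsto y+\beta$, where $\beta\in\overline{E}$.

The annihilator of $\C$ in $\Sym(U)$ is $G$-stable. Let $j\geq 0$ be maximal such that $y^j\pi_H$ does not annihilate $\C$. Then $(y+\beta)^{j+1}\pi_H$ annihilates $\C$ for all $\beta$, and hence so does the part linear in $\beta$, which is a multiple of $y^j\beta\pi_H$. As $V_{k+1}$ is simple, $y^jV_{k+1}$ annihilates $\C$. We take $z=y^j$.

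From now on we work in $\C_z$. Since $c_{w_H}(\pi_H)=|W_H|\pi_H$ does not annihilate $\C_z$, Lemma~\ref{lemcircle}\eqref{c1} gives an object $M=B_HN$ which is non-zero in $\C_z$. For $f\in R$, consider the composite
\begin{displaymath}
B_H\longrightarrow B_HB_H\longrightarrow B_HB_H\longrightarrow B_H
\end{displaymath}
which inserts $1$ in the middle, multiplies by $f$ in the middle, and applies $\partial_H$ in the middle. It is multiplication by $\partial_H(f)$. Taking $f=\pi_H$ shows that $\pi_H$ does not annihilate $M$. Taking $f=g\pi_H$, for a $W_H$-invariant $g\in\Sym(E)$ of positive degree, and using \eqref{p1}, shows that $g$ annihilates $M$. Modulo the ideal generated by such $g$, every $f\in\Sym^k(E)$ equals $\partial_H(f)\pi_H/|W_H|$. This proves \eqref{p2}.
\end{proof}

\subsection{Transport of annihilators}\label{s3.4}

\begin{proposition}\label{proptransport}
Let $\C$ be admissible, let $I\subset X\subset S$ with $W_I$ finite, and put $b=\ell(w_I)$. Let $z\in R^{W_X}$ be such that $z\Sym^{b+2}(E)$ annihilates $\C$. For $M\in\C$, put
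\begin{displaymath}
A(I,M)=\{\beta\in E^{W_I}\,:\,z\pi_I\beta\text{ annihilates }B_IM\}.
\end{displaymath}
If $n$ is a product of good moves inside $X$ leading from $I$ back to $I$, then some positive power of $n$ stabilizes $A(I,M)$.
\end{proposition}

\begin{proof}
We work in $\C_z$. Let $\nu$ be a good move inside $X$ from $I$ to $I'$, and let $x$ be given by Lemma~\ref{lemmathas}. We claim that
\begin{equation}\label{eqtransport}
A(I',B_xM)=\nu A(I,M).
\end{equation}
Let $y\in W_X$ with $\af(y)\geq b+2$. By Lemma~\ref{lemcircle}, $B_y$ acts as zero and $c_y(R)$ annihilates $\C_z$. So Lemma~\ref{lemmathas} gives isomorphisms of functors
\begin{displaymath}
B_{x^{-1}}B_x\cong B_I^{\oplus|W_I|},\qquad
B_{I'}B_x\cong B_x^{\oplus|W_I|}\cong B_xB_I.
\end{displaymath}
For $\beta\in E^{W_I}$, it also gives the following equalities of operators on $\C_z$:
\begin{displaymath}
c_x(\pi_I\beta)=\pm|W_I|\,\pi_{I'}\nu(\beta),\qquad
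c_{x^{-1}}(\pi_{I'}\nu(\beta))=\pm|W_I|\,\pi_I\beta.
\end{displaymath}

Suppose that $\pi_I\beta$ annihilates $B_IM$. Then it annihilates $B_{x^{-1}}B_xM$. By Lemma~\ref{lemcircle}\eqref{c1}, $\pi_{I'}\nu(\beta)$ annihilates $B_xM$, and hence $B_{I'}B_xM$. Conversely, if $\pi_{I'}\nu(\beta)$ annihilates $B_{I'}B_xM$, then it annihilates $B_xB_IM$. By the same lemma, $\pi_I\beta$ annihilates $B_IM$. This proves \eqref{eqtransport}.

Moves preserve $b$, so we can iterate. Thus each $n^iA(I,M)$, where $i\geq 0$, has the form $A(I,M')$. The latter space is determined by the annihilator of $B_IM'$ in the admissible $2$-representation $\C$, so there are only finitely many such spaces. The claim follows.
\end{proof}

\subsection{Rigidity}\label{s3.5}

A connected graph which properly contains an infinite connected full subgraph, in the sense that the corresponding parabolic subgroup is infinite, is indefinite. So, in the next two theorems, both $X\cup\{u\}$ and $\Gamma$ are automatically indefinite.

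\begin{theorem}\label{thmA}
Assume that $\Gamma$ is connected and has a circuit at $s$ with support $X$. Assume that some $u\in S\setminus X$ commutes with $s$ and is adjacent to a vertex of $X$, and that $X\cup\{u\}\neq S$. Then every $w\in W$ with $\af(w)\geq 2$ has property \eqref{star}.
\end{theorem}

\begin{proof}
Suppose not, and let $\C$ be given by Lemma~\ref{lemadm}. Apply Proposition~\ref{propcut} with $Y=X\cup\{u\}$ and $H=\{s,u\}$ to get $z$ and $M$. Then $z$ satisfies the hypothesis of Proposition~\ref{proptransport} for $I=\{s\}$. We have $B_sM\cong M\oplus M$ and $\partial_H(\alpha_s\beta)=2(\beta,\alpha_u)$. Hence
\begin{displaymath}
A(\{s\},M)=\{\beta\in E\,:\,(\beta,\alpha_s)=(\beta,\alpha_u)=0\}.
\end{displaymath}
Let $n$ be the product of the steps of the circuit. By Proposition~\ref{proptransport}, some $n^r$ with $r>0$ stabilizes this space. The roots $\alpha_u$ and $n^r\alpha_u$ are both orthogonal to $\alpha_s$ and have the same length. Therefore $n^r\alpha_u\equiv\pm\alpha_u$ modulo $E_0$.

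On the other hand, $n^r\alpha_u=\alpha_u+\sum_{t\in X}k_t\alpha_t$ with all $k_t\geq 0$. Pairing with the vector $\lambda$ from \eqref{fa} shows that the sign is $+$ and that all $k_t$ vanish. So $n^r$ fixes $\alpha_u$.

The functional $-(\alpha_u,{}_-)$ on $E_X$ lies in the closed fundamental chamber of $W_X$. Its stabilizer is therefore $W_{X_0}$, where $X_0$ consists of the vertices of $X$ which commute with $u$. As $s\in X_0\subsetneq X$, this contradicts Lemma~\ref{lemcircuit}.
\end{proof}

For example, the theorem applies if $\Gamma$ has at least five vertices and contains a triangle with odd labels, together with a vertex adjacent to exactly one corner. It also applies if the triangle is replaced by a path of two edges with even labels, with the fourth vertex adjacent to one end only. A random Coxeter graph is connected and contains any given possible configuration with probability tending to $1$. This gives the density statement in Section~\ref{s1}.

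\begin{theorem}\label{thmB}
Assume that $\Gamma$ is connected and that $I\subset X\subset S$ are as in \eqref{table}. Let $u\in S\setminus X$ be adjacent to a vertex of $X$, and put $H=I\cup\{u\}$. Assume that $W_H$ is finite and that $X\cup\{u\}\neq S$. Then every $w\in W$ with $\af(w)\geq\ell(w_H)$ has property \eqref{star}.
\end{theorem}

\begin{proof}
Put $b=\ell(w_I)$ and $k=\ell(w_H)$. Suppose that the claim fails. Let $\C$ be given by Lemma~\ref{lemadm}, and let $z$ and $M$ be given by Proposition~\ref{propcut} for $Y=X\cup\{u\}$. Then $z\delta^{k-b-1}\in R^{W_X}$ satisfies the hypothesis of Proposition~\ref{proptransport}. As $B_IM$ is a direct sum of copies of $M$, the corresponding space is
\begin{displaymath}
A=A(I,M)=\{\beta\in E^{W_I}\,:\,\partial_H(\pi_I\delta^{k-b-1}\beta)=0\}.
\end{displaymath}

We check that $\delta\notin A$. For a root $\gamma$, let $D_\gamma$ be the derivation of $\Sym(E)$ which extends $(\gamma,{}_-)$. The sign character of $W_H$ occurs exactly once in $\Sym^k(E)$. So, on this space, $\partial_H$ is a non-zero multiple of the product of the $D_\gamma$ over the positive roots of $W_H$. The roots of $W_I$ are orthogonal to $\delta$, so their derivations together send $\pi_I\delta^{k-b}$ to a non-zero multiple of $\delta^{k-b}$. The remaining $k-b$ roots involve $\alpha_u$ and thus satisfy $(\gamma,\delta)<0$. Hence $\partial_H(\pi_I\delta^{k-b})\neq 0$.

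So $A$ is a hyperplane in $E^{W_I}$ which does not contain $\delta$. Take $\tau$ and $n$ from Lemma~\ref{lemtrans}. Then $A$ contains $\tau-\kappa\delta$ for a unique $\kappa\in\mathbb{C}$. For $r>0$, we have
\begin{displaymath}
n^r(\tau-\kappa\delta)=\tau-\big(\kappa+r(\tau,\tau)\big)\delta\notin A.
\end{displaymath}
This contradicts Proposition~\ref{proptransport}.
\end{proof}

\subsection{Simply laced types}\label{s3.6}

A graph is {\em simply laced} if all its labels equal $3$, and {\em hyperbolic} if it is minimal indefinite. There are $18$ simply laced hyperbolic graphs, see \cite[Section~6.9]{Hu} or \cite{Vi}. Fourteen of them arise from an affine graph by attaching a new vertex to the extending vertex. They are $A_n^{++}$ for $2\leq n\leq 7$, $D_n^{++}$ for $4\leq n\leq 8$, and $E_6^{++}$, $E_7^{++}$, $E_8^{++}=E_{10}$. The other four are the complete graph $K_4$, the graph $K_4$ minus an edge, and the complete bipartite graphs $K_{2,3}$ and $K_{1,5}$.

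\begin{corollary}\label{corB}
Assume that $\Gamma$ is connected and has a simply laced hyperbolic graph $Y$ as a proper full subgraph. Then \eqref{star} holds whenever $\af(w)>N$, where $N$ is as follows:
\begin{displaymath}
\begin{array}{c||c|c|c|c|c|c}
Y&\text{has a cycle}&E_6^{++}&D_n^{++}&E_7^{++}&K_{1,5}&E_{10}\\
\hline
N&2&2&3&4&5&11
\end{array}
\end{displaymath}
In particular, if $\Gamma$ is simply laced, indefinite and not hyperbolic, then \eqref{star} holds whenever $\af(w)>11$.
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thmB}. If $Y$ has a cycle, let $X$ be a shortest one, and let $u\in Y$ be a neighbor of $X$. Then $H$ has type $2A_1$ or $A_2$. For $D_n^{++}$ and $E_n^{++}$, let $u$ be the new vertex and choose $I$ in the finite Dynkin diagram. Then $\ell(w_H)=\ell(w_I)+1$. For $K_{1,5}$, let $u$ be a leaf and $X$ the remaining graph $\widetilde{D}_4$. Then $H$ has type $A_3$. The last claim holds because every indefinite graph contains a minimal one.
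\end{proof}

\begin{corollary}\label{corcycle}
Assume that $\Gamma$ is connected and simply laced, and has a cycle which misses at least two vertices. Then \eqref{star} holds whenever $\af(w)\geq 2$.
\end{corollary}

\begin{proof}
If $\Gamma$ is complete, Corollary~\ref{corB} covers $\af(w)\geq 3$. There are no elements of $\af$-value $2$, since an element with two reduced expressions has a factor $sts$.

Otherwise, let $X$ be a shortest cycle and $u$ a neighbor of $X$. If $u$ commutes with a vertex of $X$, then Theorem~\ref{thmA} applies. If not, then $X$ is a triangle. Take a maximal complete subgraph containing $X$. Some vertex outside it is adjacent to one of its vertices and commutes with another. Theorem~\ref{thmA} applies to a triangle through these two vertices.
\end{proof}

Some assumption like the existence of a circuit is needed for the bound $\af(w)\geq 2$. For instance, $E_n$ has only finitely many elements of $\af$-value $2$ by \cite{GX}. For such a finite cell, the second construction in the proof of Lemma~\ref{lemadm} gives a finitary $2$-representation on which the cell acts non-trivially.

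\section{Classification, quiver and relations}\label{s4}

\subsection{Skew zig-zag categories of coverings}\label{s4.1}

Let $\Gamma$ be simply laced, and let $p:\Lambda\to\Gamma$ be a finite connected covering of graphs. Choose signs $\varepsilon(v,w)=-\varepsilon(w,v)$ for the pairs of adjacent vertices of $\Lambda$. Define an $R$-linear category with objects $P_v$, where $v\in\Lambda$, as follows:
\begin{itemize}
\item if $p(v)=s$, then $\End(P_v)=R/R^s_+R$, with basis $1,\alpha_s$;
\item for adjacent $v$ and $w$, the space $\Hom(P_v,P_w)$ is spanned by an arrow $a_{wv}$, which is annihilated by $R_+$, and all other morphism spaces are zero;
\item $a_{vw}a_{wv}=\varepsilon(v,w)\alpha_{p(v)}$, and paths of length two between different vertices are zero.
\end{itemize}
This is a skew zig-zag category, cf.\ \cite{HK}. Rescaling arrows shows that it does not depend on the choice of signs. We denote its additive closure by $\C_\Lambda$.

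\begin{lemma}\label{lemexist}
The category $\C_\Lambda$ is a simple transitive $2$-representation of $\cS$.
\end{lemma}

\begin{proof}
Let $\C^s$ be the semisimple category with simple objects $U_v$, where $p(v)=s$. Define $F_s:\C^s\to\C_\Lambda$ by $F_sU_v=P_v$. Its right adjoint is $G_s=\bigoplus_v\Hom(P_v,{}_-)\otimes U_v$. The pairings
\begin{equation}\label{eqpair}
\Hom(M,P_v)\times\Hom(P_v,M)\to\mathbb{C},\qquad(\psi,\varphi)\mapsto\partial_s(\psi\varphi),
\end{equation}
are perfect, so they make $G_s$ also a left adjoint. Thus $F_sG_s$ is a Frobenius algebra, and we let $B_s$ act by it.

We use the presentation of $\cS$ from \cite{EW2} and send all $2m_{st}$-valent vertices to zero. The needle relation is $\partial_s(1)=0$. A computation with dual bases for \eqref{eqpair} shows that the barbell of color $s$ acts on $P_w$ as $\alpha_s$ if $p(w)=s$, as $-\alpha_t/2$ if $p(w)=t$ is adjacent to $s$, and as zero otherwise. In each case this is the action of $\alpha_s$. The same computation shows that the broken $s$-strand is half the sum of the left and right actions of $\alpha_s$. Also, $R^s_+$ acts as zero on both sides of $B_s$. This gives polynomial forcing.

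If $m_{st}=2$, then $B_sB_t$ acts as zero. If $m_{st}=3$, then $B_sB_tB_s$ and $B_s$ act by isomorphic functors. The standard split inclusion $B_s\to B_sB_tB_s$ is then invertible, so the Jones-Wenzl morphism acts as zero. This gives the relations which express a dotted $2m_{st}$-valent vertex. In all remaining relations, every term contains a $2m_{st}$-valent vertex. So we have an action of $\cS$.

A non-zero stable ideal contains $\alpha_s\,\mathrm{id}_{P_v}$ for some $v$, where $s=p(v)$. The image of this morphism under $B_s$ has $\mathrm{id}_{P_v}$ as a component. If $w$ is adjacent to $v$, then $B_{p(w)}P_v\cong P_w$. As $\Lambda$ is connected, the ideal contains all identities.
\end{proof}

\subsection{Simple transitive $2$-representations}\label{s4.2}

The {\em trivial} $2$-representation is the category of finite dimensional vector spaces, with $R_+$ and all $B_s$ acting as zero. By the proof of Lemma~\ref{lemadm}, in indefinite type every finitary simple transitive $2$-representation is the twist, by a unique point of $\mathfrak{h}^W$, of one on which $R_+$ acts nilpotently. So it is enough to classify the latter.

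\begin{theorem}\label{thmC}
Assume that $\Gamma$ is connected and simply laced, and has a cycle which misses at least two vertices. Then the trivial $2$-representation and the $\C_\Lambda$, where $\Lambda$ runs through the isomorphism classes of finite connected coverings of $\Gamma$, form a complete and irredundant list of the finitary simple transitive $2$-representations of $\cS$ on which $R_+$ acts nilpotently.
\end{theorem}

Equivalently, the non-trivial ones correspond to the conjugacy classes of finite index subgroups of the free group $\pi_1(\Gamma)$.

\begin{proof}
Let $\C$ be such a $2$-representation. If all $B_s$ act as zero, then every ideal of $\C$ is stable, so $\C$ is trivial. Assume that this is not the case. By Corollary~\ref{corcycle}, $B_{\{s,t\}}$ acts as zero for all $s\neq t$. In particular, so do all $2m_{st}$-valent vertices.

As $B_s$ is a Frobenius algebra, it acts as $F_sG_s$. Here $F_s:\C^s\to\C$ is the forgetful functor from the category of summands of free $B_s$-modules in $\C$, and $G_s$ is the free module functor. They are biadjoint, and $F_s$ is faithful. We have $G_sF_s\cong R\otimes_{R^s}{}_-\cong\mathrm{Id}\oplus\mathrm{Id}$, and the counit $G_sF_s\to\mathrm{Id}$ is given by $\partial_s$. If $m_{st}=2$, then $G_tF_s=0$. If $m_{st}=3$, then the inclusion $B_s\to B_sB_tB_s$ is a map of $B_s$-bimodules, and it is invertible on $\C$. So $G_tF_s$ and $G_sF_t$ are mutually inverse equivalences. In all cases, $G_tF_s$ preserves radical morphisms.

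Consider the morphisms $\varphi$ of $\C$ such that $G_s\varphi$ is radical for every $s$. By the above, they form a stable ideal. This ideal is proper, and hence zero. It contains $F_s\psi$ for every radical morphism $\psi$ of $\C^s$. So each $\C^s$ is semisimple.

Let $\Lambda$ be the disjoint union of the sets of simple objects of the $\C^s$, with its natural map $p$ to $S$. For a simple object $U_v\in\C^s$, put $P_v=F_sU_v$, and join $U_v$ to $G_tF_sU_v$ whenever $m_{st}=3$. This makes $p$ a finite covering of $\Gamma$. By adjunction, $\End(P_v)=R/R^s_+R$, and for $v\neq w$ the space $\Hom(P_v,P_w)$ is one-dimensional if $v$ and $w$ are adjacent and zero otherwise. By transitivity, the $P_v$ are all the indecomposable objects and $\Lambda$ is connected. The adjunction between $G_s$ and $F_s$ shows that the pairings \eqref{eqpair} are perfect.

Let $v$ and $w$ be adjacent vertices over $s$ and $t$, and let $\varphi:P_v\to P_w$ and $\psi:P_w\to P_v$ be non-zero. The barbell of color $s$ acts on $P_w$ as $\varphi\psi/\partial_s(\psi\varphi)$. It also acts as $\alpha_s$, which equals $-\alpha_t/2$ on $P_w$. Applying $\partial_t$, we get
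\begin{equation}\label{eqsign}
\partial_t(\varphi\psi)=-\partial_s(\psi\varphi).
\end{equation}
Both composites are nilpotent, so we may scale the arrows to satisfy $a_{vw}a_{wv}=\varepsilon(v,w)\alpha_{p(v)}$. The ideal $R_+$ annihilates the arrows, as it acts nilpotently.

A path of length two between different vertices can only be non-zero if it runs along a triangle. By \eqref{eqpair}, the full loop around that triangle then has non-zero trace $\partial_s$. By \eqref{eqsign}, moving the base point of the loop by one step changes the sign of the trace. After three steps the trace equals its own negative, a contradiction. So $\C$ is equivalent to $\C_\Lambda$ as an $R$-linear category, compatibly with $p$.

These data determine the action. The functor $F_s$ is determined by the $P_v$, the functor $G_s$ is its right adjoint, and the second adjunction is given by \eqref{eqpair}. This fixes the action of dots and trivalent vertices. The remaining generators of $\cS$ are the polynomials and the $2m_{st}$-valent vertices, and the latter act as zero. Hence $\C$ and $\C_\Lambda$ are equivalent $2$-representations.

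Finally, we constructed the covering $\Lambda$ from the $2$-representation alone, and this construction recovers $\Lambda$ from $\C_\Lambda$. So the list is irredundant.
\end{proof}

\begin{thebibliography}{MMMTZ}
\bibitem[Be]{Be} R.~B\'edard. Cells for two Coxeter groups. Comm. Algebra {\bf 14} (1986).
\bibitem[BG]{BG} M.~Belolipetsky, P.~Gunnells. Cells in Coxeter groups I. arXiv:1012.0489.
\bibitem[BH]{BH} Y.~Benoist, P.~de la Harpe. Adh\'erence de Zariski des groupes de Coxeter. Compositio Math. {\bf 140} (2004).
\bibitem[Br]{Br} B.~Brink. On centralizers of reflections in Coxeter groups. Bull. London Math. Soc. {\bf 28} (1996).
\bibitem[BrH]{BrH} B.~Brink, R.~Howlett. Normalizers of parabolic subgroups in Coxeter groups. Invent. Math. {\bf 136} (1999).
\bibitem[CH]{CH} X.~Chen, H.~Hu. Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank. arXiv:2503.06432.
\bibitem[Co]{Co} Y.~de Cornulier. Semisimple Zariski closure of Coxeter groups. arXiv:1211.5635.
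\bibitem[De]{De} V.~Deodhar. On the root system of a Coxeter group. Comm. Algebra {\bf 10} (1982).
\bibitem[EW1]{EW1} B.~Elias, G.~Williamson. The Hodge theory of Soergel bimodules. Ann. of Math. {\bf 180} (2014).
\bibitem[EW2]{EW2} B.~Elias, G.~Williamson. Soergel calculus. Represent. Theory {\bf 20} (2016).
\bibitem[EW3]{EW3} B.~Elias, G.~Williamson. Relative hard Lefschetz for Soergel bimodules. arXiv:1607.03271.
\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer. Characters of finite Coxeter groups and Iwahori-Hecke algebras. Oxford University Press, 2000.
\bibitem[GX]{GX} R.~M.~Green, T.~Xu. Classification of Coxeter groups with finitely many elements of $\mathbf{a}$-value $2$. arXiv:1805.06581.
\bibitem[HK]{HK} R.~Huerfano, M.~Khovanov. A category for the adjoint representation. J. Algebra {\bf 246} (2001).
\bibitem[Hu]{Hu} J.~Humphreys. Reflection groups and Coxeter groups. Cambridge University Press, 1990.
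\bibitem[Jo]{Jo} A.~Joseph. Goldie rank in the enveloping algebra of a semisimple Lie algebra, I, II. J. Algebra {\bf 65} (1980).
\bibitem[KMMZ]{KMMZ} T.~Kildetoft, M.~Mackaay, V.~Mazorchuk, J.~Zimmermann. Simple transitive $2$-representations of small quotients of Soergel bimodules. Trans. Amer. Math. Soc. {\bf 371} (2019).
\bibitem[KM]{KM} H.~Ko, V.~Mazorchuk. $2$-representations of small quotients of Soergel bimodules in infinite types. arXiv preprint, 2018.
\bibitem[Lu1]{Lu1} G.~Lusztig. Hecke algebras with unequal parameters. arXiv:math/0208154.
\bibitem[Lu2]{Lu2} G.~Lusztig. Action of longest element on a Hecke algebra cell module. arXiv:1406.0452.
\bibitem[MMMTZ]{MMMTZ} M.~Mackaay, V.~Mazorchuk, V.~Miemietz, D.~Tubbenhauer, X.~Zhang. Simple transitive $2$-representations of Soergel bimodules for finite Coxeter types. arXiv:1906.11468.
\bibitem[MMV]{MMV} M.~Mackaay, V.~Miemietz, P.~Vaz. Almost finitary birepresentation theory and applications to affine Soergel bimodules. arXiv:2604.20604.
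\bibitem[MT]{MT} M.~Mackaay, D.~Tubbenhauer. Two-color Soergel calculus and simple transitive $2$-representations. Canad. J. Math. {\bf 71} (2019).
\bibitem[Ma]{Ma} A.~Mathas. On the left cell representations of Iwahori-Hecke algebras of finite Coxeter groups. J. London Math. Soc. {\bf 54} (1996).
\bibitem[MM]{MM} V.~Mazorchuk, V.~Miemietz. Transitive $2$-representations of finitary $2$-categories. Trans. Amer. Math. Soc. {\bf 368} (2016).
\bibitem[So]{So} W.~Soergel. Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen. J. Inst. Math. Jussieu {\bf 6} (2007).
\bibitem[Vi]{Vi} S.~Viswanath. Embeddings of hyperbolic Kac-Moody algebras into $E_{10}$. arXiv:0801.2586.
\bibitem[Xi]{Xi} N.~Xi. Lusztig's $a$-function for Coxeter groups with complete graphs. arXiv:1106.2424.
\end{thebibliography}

\end{document}
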